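\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\card}[1]{\left| #1 \right|}

\title{Sharp conditions for three-colourings without\\ monochromatic disjoint pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The three-colour Erd\H{o}s--Rothschild problem for intersecting structures asks which families have the most three-colourings with $t$-intersecting colour classes. Clemens, Das and Tran proved that the largest $t$-intersecting families are the answer whenever a natural stability gap $g$ exceeds roughly $35.3\log_2 M$, where $M$ is the number of maximal $t$-intersecting families.

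We find the optimal form of this theorem. Once $g$ exceeds an absolute constant, it is enough that $g>\log_3M+2$, and this is best possible whenever $M$ is a power of two. The proof rests on a new inequality: every graph has at most $\sum_I 3^{|I|}$ proper three-colourings, where $I$ runs over its maximal independent sets.

We also settle their question about intersecting $k$-uniform families on $n \ge 2k+1$ points, for all $k \ge 2$. The stars have the most three-colourings if and only if $(n,k)$ is not one of $(5,2)$, $(6,2)$, $(7,3)$ and $(9,4)$.
\end{abstract}

\section{Introduction} \label{sec:intro}

A structure with no forbidden substructure can be coloured arbitrarily without creating a monochromatic one. Every extremal theorem therefore gives a lower bound for a counting problem: how many such colourings can a structure have? Erd\H{o}s and Rothschild~\cite{E74} asked this for two-edge-colourings without monochromatic triangles. Yuster~\cite{Y96} showed that the obvious lower bound is the truth in that case. Alon, Balogh, Keevash and Sudakov~\cite{ABKS04} proved that, for large graphs and any fixed clique, it is the truth with two or three colours but not with more.

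This paper concerns the corresponding problem for intersecting families with three colours. We first recall the earlier work, and then state our results.

\subsection{Erd\H{o}s--Rothschild for intersecting families}

A set family is \emph{$t$-intersecting} if any two of its members share at least $t$ elements, and \emph{intersecting} if this holds with $t=1$. A \emph{star} in $\binom{[n]}{k}$ consists of all the $k$-sets through a given point. The basic extremal result is the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}, which we quote together with its well-known uniqueness statement.

\begin{theorem} \label{thm:ekr}
If $n \ge 2k$, an intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members. If $n > 2k$, only the stars attain this bound.
\end{theorem}

There are analogous notions for vector spaces and permutations. To cover them all, fix a finite universe $\cU$ in which certain pairs of members are declared to be $t$-intersecting. An \emph{$(r,t)$-colouring} of a family $\cF \subseteq \cU$ is an $r$-colouring whose classes are $t$-intersecting. We call the largest $t$-intersecting families \emph{extremal}, and the families with the most $(3,t)$-colourings \emph{optimal}.

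Hoppen, Kohayakawa and Lefmann~\cite{HKL12} studied $(r,t)$-colourings of set families over large ground sets, and Hoppen, Lefmann and Odermann~\cite{HLO16} did so for vector spaces. Clemens, Das and Tran~\cite{CDT18} then gave a criterion that applies in every universe. It uses four parameters:
\begin{itemize}
\item $N_0$ is the size of an extremal family;
\item $N_1$ is the largest size of a maximal $t$-intersecting family that is not extremal;
\item $N_2$ is the largest size of the intersection of two distinct extremal families;
\item $M$ is an upper bound on the number of maximal $t$-intersecting families.
\end{itemize}
We set $N_1$ or $N_2$ to zero if there are no such families, and call
\[ g = N_0 - \max(N_1,N_2) \]
the \emph{gap}.

\begin{theorem}[Clemens--Das--Tran~\cite{CDT18}] \label{thm:cdt}
If $g > \frac{6}{2\log_2 3 - 3}\log_2 M$, then every family has at most $3^{N_0}$ $(3,t)$-colourings, and only the extremal families attain this bound.
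\end{theorem}

The coefficient of $\log_2 M$ is about $35.3$, so the hypothesis allows roughly $1.02^g$ maximal families. Using the bounds on $M$ due to Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS15}, they applied Theorem~\ref{thm:cdt} to sets, vector spaces and permutations. For intersecting families in $\binom{[n]}{k}$ they showed that the stars are optimal when $n \ge 3k + 10\ln k$ and $n$ exceeds an absolute constant, and they raised the possibility that $n \ge 2k+1$ is enough.

The range near $n=2k+1$ has recently been understood, for large $k$, in the related problem of counting intersecting families; see Balogh, Garcia, Li and Wagner~\cite{BGLW24}, Yang~\cite{Yang26} and Li~\cite{Li26}. We do not use those results.

\subsection{Our results}

Our main theorem shows that the true limit on the number of maximal families in Theorem~\ref{thm:cdt} is $3^{g-2}$.

\begin{theorem} \label{thm:main}
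There is an absolute constant $g_0$ with the following property. Suppose that
\begin{itemize}
\item[(i)] $g > \log_3 M + 2$ and $g \ge g_0$, or
\item[(ii)] $g \ge \log_{3/2}(3M)$, or
\item[(iii)] $g > 4\log_2 M$.
\end{itemize}
Then every family has at most $3^{N_0}$ $(3,t)$-colourings, and only the extremal families attain this bound.
\end{theorem}

The next proposition shows that the strict inequalities in (i) and (iii) are best possible. In particular, $4$ is exactly the smallest coefficient with which Theorem~\ref{thm:cdt} is true. Part (b) also shows that some lower bound on $g$ is needed in (i).

\begin{prop} \label{prop:sharp}
In each of the following cases there is a universe of sets of equal size, with $t=1$, gap $g$ and exactly $M$ maximal intersecting families, in which some family has more than $3^{N_0}$ $(3,1)$-colourings:
\begin{itemize}
\item[(a)] $M \ge 2$ is any power of two, and $g$ is any integer with $2 \le g \le \log_3 M + 2$;
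\item[(b)] $M = 2$ and $g = 4$.
\end{itemize}
\end{prop}

The proof of Theorem~\ref{thm:cdt} associates three maximal families with a colouring, one for each colour. Our starting point is that a single maximal family is enough. Write $c(H)$ for the number of proper three-colourings of a graph $H$. For a maximal independent set $I$ of $H$, let $W(I)$ be the number of three-colourings of $I$ in which no vertex outside $I$ has neighbours of all three colours.

\begin{theorem} \label{thm:count}
Every graph $H$ satisfies
\[ c(H) \le \sum_I W(I) \le \sum_I 3^{\card{I}}, \]
where the sums run over the maximal independent sets of $H$.
\end{theorem}

Equality holds throughout for disjoint unions of four-cycles and paths on at most three vertices.

Our last result answers the question about set families for every $n$ and $k$. The bound $n \ge 2k+1$ is correct precisely when $k \ge 5$.

\begin{theorem} \label{thm:sets}
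Let $k \ge 2$ and $n \ge 2k+1$. If
\[ (n,k) \notin \{ (5,2),\ (6,2),\ (7,3),\ (9,4) \}, \]
then every $\cF \subseteq \binom{[n]}{k}$ has at most $3^{\binom{n-1}{k-1}}$ $(3,1)$-colourings, with equality only for the stars. In the four excluded cases the stars are not optimal.
\end{theorem}

The proof of Theorem~\ref{thm:sets} needs no general bound on the number of maximal families. It combines the spectrum of the Kneser graph with a theorem of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ20}.

\subsection{Notation and organisation}

The \emph{conflict graph} of a family $\cF$ has vertex set $\cF$, and its edges are the pairs that are not $t$-intersecting. Thus $t$-intersecting subfamilies are independent sets, and $(3,t)$-colourings are proper three-colourings. We write $d_v$ for the degree of a vertex $v$, and $N(X)$ for the set of vertices with a neighbour in $X$.

Section~\ref{sec:general} contains the proofs of Theorem~\ref{thm:count}, Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. Theorem~\ref{thm:sets} is proved in Section~\ref{sec:sets}, and Section~\ref{sec:conc} lists some questions that remain.

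\section{Three-coloured families} \label{sec:general}

We first prove the counting inequality, then deduce the main theorem, and finally give the constructions.

\subsection{A counting inequality}

The idea is to orient the edges according to the colouring, and to choose an independent set from which the colouring can be recovered. The greedy rule that chooses this set is modelled on the construction of quasi-kernels by Chv\'atal and Lov\'asz~\cite{CL74}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix an ordering of the vertices, and take the colours to be the elements of $\mathbb{Z}_3$. Let $\sigma$ be a proper colouring. Call a neighbour $u$ of $v$ an \emph{out-neighbour} of $v$ if $\sigma(u) = \sigma(v)+1$. On each edge, exactly one end is an out-neighbour of the other.

We build a set $S$ by examining the vertices from last to first. A vertex $v$ is added to $S$ unless it has an out-neighbour that precedes it in the ordering or is already in $S$.

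The set $S$ is independent. Indeed, suppose $u,v \in S$ are adjacent and $u$ precedes $v$. If $u$ were an out-neighbour of $v$, we would not have added $v$. If $v$ were an out-neighbour of $u$, we would not have added $u$. Extend $S$ to a maximal independent set $I$.

We claim that the pair $(I,\sigma|_I)$ determines $\sigma$. We recover the colours outside $I$ from first to last. When we reach $v \notin I$, we know the colours on $I$ and on all earlier vertices. As $v \notin S$, one of these vertices is an out-neighbour of $v$. Hence the set of known colours on the neighbours of $v$ is either $\{\sigma(v)+1\}$ or $\{\sigma(v)+1,\sigma(v)+2\}$. In both cases this set determines $\sigma(v)$.

So $\sigma \mapsto (I,\sigma|_I)$ is injective. Since $\sigma$ is proper, $\sigma|_I$ is one of the colourings counted by $W(I)$.
\end{proof}

\subsection{The general theorem}

An independent set with $s$ vertices has $3^s$ colourings. To prove Theorem~\ref{thm:main} it therefore suffices to show that $c(H) < 3^{N_0}$ whenever the conflict graph $H$ of $\cF$ has an edge. We fix such a family for the rest of this subsection, and we may assume that $H$ is three-colourable.

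Put $A = \max(N_1,N_2)$, so that $N_0 = A+g$. For a maximal independent set $I$ of $H$, define its \emph{excess} and \emph{weight} by
\[ D(I) = \card{I} - A \le g \qquad \text{and} \qquad w(I) = 3^{-A}\, W(I) \le 3^{D(I)}. \]
By Theorem~\ref{thm:count}, it is enough to prove
\begin{equation} \label{ineq:goal}
\sum_I w(I) < 3^g.
\end{equation}

\begin{lemma} \label{lem:basic}
The graph $H$ has at most $M$ maximal independent sets. If $I$ is one of them, then every vertex outside $I$ has at least $D(I)$ neighbours in $I$, and $w(I) < 3 \cdot 2^g$.
\end{lemma}

\begin{proof}
Extend each maximal independent set $I$ to a maximal $t$-intersecting family $\hat{I} \subseteq \cU$. Then $\hat{I} \cap \cF = I$, so the extensions are distinct, which gives the first statement. Two distinct maximal families share at most $A$ members, so the same holds for two distinct maximal independent sets of $H$.

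If $v \notin I$, then $(I \setminus N(v)) \cup \{v\}$ lies in a maximal independent set other than $I$. Hence $\card{I \setminus N(v)} \le A$, and $v$ has at least $D(I)$ neighbours in $I$.

If $D(I) \le 0$ then $w(I) \le 1$. Otherwise write $D = D(I)$, and choose a vertex $v \notin I$, which exists because $H$ has an edge. Any $D$ of its neighbours in $I$ have exactly $3 \cdot 2^D - 3$ colourings that omit a colour. Thus $w(I) \le 3 \cdot 2^D - 3 < 3 \cdot 2^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, $\sum_I w(I) < 3M2^g$, so (ii) implies~\eqref{ineq:goal}.

Next assume (iii). Since $H$ has an edge, $M \ge 2$. If $M=2$, then $g \ge 5 > \log_{3/2} 6$. If $M \ge 3$, then $(3/2)^g > M^{4\log_2(3/2)} > M^2 \ge 3M$. In both cases (ii) holds.

Now assume (i), so that $9M < 3^g$. Call a maximal independent set $I$
\begin{itemize}
\item \emph{heavy} if $D(I) \ge 3$ and $w(I) > 7$;
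\item \emph{tight} if $D(I) = 2$ and every vertex outside $I$ has exactly two neighbours in $I$.
\end{itemize}
A tight set has weight at most $9$. A set $I$ that is neither heavy nor tight has weight at most $7$. This is clear unless $D(I)=2$. In that case some vertex has three neighbours in $I$, and these omit a colour in only $\frac79$ of the colourings of $I$.

If there is no heavy set, then $\sum_I w(I) \le 9M < 3^g$ and we are done. So suppose that there is one, and let $h$ be the number of non-isolated vertices of $H$. We use the following claims, whose proofs are given below.

\begin{claim} \label{clm:small}
$h \le 215g$.
\end{claim}

\begin{claim} \label{clm:heavy}
There are at most $(h+1)^{17\ln h + 1}$ heavy sets.
\end{claim}

\begin{claim} \label{clm:tight}
There are at most $(h+1)^2$ tight sets.
\end{claim}

Together with Lemma~\ref{lem:basic}, they give
\[ \sum_I w(I) \le 7M + 9(h+1)^2 + 3 \cdot 2^g (h+1)^{17 \ln h + 1} \le \tfrac79 \cdot 3^g + 2^{g + O(\log^2 g)}, \]
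where the implied constant is absolute. This is less than $3^g$ when $g \ge g_0$, for a suitable absolute constant $g_0$.
\end{proof}

To prove the claims, we show that a heavy set is controlled by a small part of it.

\begin{lemma} \label{lem:core}
Every heavy set $I$ has a subset $Z$ of non-isolated vertices such that $\card{Z} \le 17(D(I)-2)$ and every vertex outside $I$ has at most two neighbours in $I \setminus Z$.
\end{lemma}

\begin{proof}
Start with $Z = \emptyset$. While some vertex outside $I$ has at least three neighbours in $I \setminus Z$, add all these neighbours to $Z$. This partitions the final set $Z$ into blocks of size at least three, and each block omits a colour in every colouring counted by $W(I)$.

A random colouring of a block of size $m \ge 3$ omits a colour with probability
\[ \frac{3 \cdot 2^m - 3}{3^m} \le \left( \frac79 \right)^{m/3}. \]
Here equality holds for $m=3$, and for $m \ge 4$ the bound $3(2/3)^m$ suffices. Writing $D = D(I)$, we obtain $7 < w(I) \le 3^D (7/9)^{\card{Z}/3}$. As $\ln 3/\ln(9/7) < 4.4$ and $D \ge 3$, this gives
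\[ \card{Z} < 3 + 13.2(D-2) \le 17(D-2). \qedhere \]
\end{proof}

We now prove the three claims. Fix a heavy set $I_0$, and let $Z_0 \subseteq I_0$ be given by Lemma~\ref{lem:core}. Note that $\card{Z_0} \le 17g$.

\begin{proof}[Proof of Claim~\ref{clm:small}]
Since $H$ is three-colourable, there is an independent set $X \subseteq \cF \setminus I_0$ with $\card{X} \ge \frac13 \card{\cF \setminus I_0}$. Put $B = I_0 \setminus Z_0$ and $Y = N(X) \cap B$, and let $X' \subseteq X$ be minimal subject to $N(X') \cap B = Y$.

By minimality, each $x \in X'$ has a neighbour $y_x \in Y$ that is adjacent to no other vertex of $X'$. The edges $xy_x$ form an induced matching, so $H$ has at least $2^{\card{X'}}$ maximal independent sets. As $M < 3^g$, we get $\card{X'} \le 2g$. Each vertex of $X'$ has at most two neighbours in $B$, and so $\card{Y} \le 4g$.

The set $X \cup (B \setminus Y)$ is independent, and $\card{I_0} \ge A$. Therefore
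\[ A + g \ge \card{X} + \card{I_0} - \card{Z_0} - \card{Y} \ge \card{X} + A - 21g. \]
Thus $\card{X} \le 22g$ and $\card{\cF \setminus I_0} \le 66g$. The number of non-isolated vertices in $I_0$ is at most $\card{Z_0} + 2\card{\cF \setminus I_0} \le 149g$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:heavy}]
Let $I$ be heavy, with $Z$ as in Lemma~\ref{lem:core}. By Lemma~\ref{lem:basic}, every vertex outside $I$ has at least $D(I)-2$ neighbours in $Z$. In particular $Z \neq \emptyset$, and each such vertex is adjacent to at least $\frac{1}{17}$ of $Z$.

By averaging, for every $R \subseteq \cF \setminus I$ some vertex of $Z$ is adjacent to at least $\card{R}/17$ vertices of $R$. Since $\card{\cF \setminus I} \le h$, the usual greedy procedure gives a set $T \subseteq Z$ with $\card{T} \le 17\ln h + 1$ and $N(T) = \cF \setminus I$. This set of non-isolated vertices determines $I$, which proves the claim.
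\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:tight}]
Let $I$ be tight, and put $x = \card{I \setminus I_0}$ and $D_0 = D(I_0) \ge 3$. Then $\card{I_0 \setminus I} = x + D_0 - 2$.

Count the edges between $I \setminus I_0$ and $I_0 \setminus I$. Each vertex of the first set lies in at least $D_0$ of them, and each vertex of the second lies in exactly two. Hence $xD_0 \le 2(x + D_0 - 2)$, that is, $x \le 2$.

By maximality, $I$ consists of $I \setminus I_0$ together with those vertices of $I_0$ that have no neighbour in $I \setminus I_0$. So $I$ is determined by a set of at most two non-isolated vertices.
\end{proof}

\subsection{Constructions}

Every graph is the conflict graph of a uniform set family with $t=1$. To see this, assign to each vertex the set of non-edges containing it, and pad the sets with private elements. It therefore suffices to construct graphs.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
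For (a), write $M = 2^m$ and let $H$ be the disjoint union of $m$ four-cycles. It has $2^m$ maximal independent sets, each of size $2m$, and the largest intersection of two of them has size $2m-2$.

For each such set $I$, add a set $U_I$ of $g-2$ new vertices, and join them to every vertex, old or new, outside $I \cup U_I$. The maximal independent sets of the resulting graph are exactly the sets $I \cup U_I$. So $N_0 = 2m+g-2$, $N_1 = 0$ and $N_2 = 2m-2$, and the gap is $g$. Finally,
\[ c(H) = 18^m = M \cdot 3^{2m} > 3^{2m+g-2}, \]
because $M \ge 3^{g-2}$ and $M$ is even.

For (b), take $K_{4,4}$. Here $M=2$ and $N_0 = g = 4$, while $c(K_{4,4}) = 90 > 3^4$.
\end{proof}

\section{Set families} \label{sec:sets}

In this section $t=1$, $\cU = \binom{[n]}{k}$ and $N_0 = \binom{n-1}{k-1}$. The conflict graph of $\cU$ is the Kneser graph. It is regular of degree $d$, and by a result of Lov\'asz~\cite{L79} its least eigenvalue is $-\lambda$, where
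\[ \lambda = \binom{n-k-1}{k-1} \qquad \text{and} \qquad d = \binom{n-k}{k} = \frac{n-k}{k}\,\lambda. \]
Note that a set outside a star is disjoint from exactly $\lambda$ members of that star.

We first bound the number of colourings of a conflict graph with small degrees. We then show that we can reduce to this situation in almost every case, and finish with the remaining values of $n$ and $k$.

\subsection{Conflict graphs with small degrees}

We need the following result, for which we note that $c(K_{a,b}) = 3(2^a+2^b-2)$.

\begin{theorem}[Sah--Sawhney--Stoner--Zhao~\cite{SSSZ20}] \label{thm:sssz}
If $H$ is a graph without isolated vertices, then
\[ c(H) \le \prod_{uv \in E(H)} c(K_{d_u,d_v})^{1/(d_ud_v)}. \]
\end{theorem}

We combine it with the standard proof of Hoffman's ratio bound (see~\cite{H21}), applied with weights of Caro--Wei type. Define
\[ s_\lambda(a,b) = \frac{\lambda b}{\lambda + a} + \frac{\lambda a}{\lambda + b} - \log_3 c(K_{a,b}). \]

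\begin{lemma} \label{lem:spectral}
The conflict graph $H$ of any $\cF \subseteq \binom{[n]}{k}$ satisfies
\begin{equation} \label{ineq:weights}
\sum_{v \in \cF} \frac{\lambda}{\lambda + d_v} \le N_0
\end{equation}
and
\begin{equation} \label{ineq:slack}
\log_3 c(H) \le N_0 - \sum_{uv \in E(H)} \frac{s_\lambda(d_u,d_v)}{d_ud_v}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_v = \lambda/(\lambda+d_v)$ for $v \in \cF$, and $f_v = 0$ otherwise. Let $Q$ be the adjacency matrix of the Kneser graph. Then $Q + \lambda\,\mathrm{Id}$ is positive semidefinite, and the all-ones vector is an eigenvector with eigenvalue $d+\lambda = \lambda\binom{n}{k}/N_0$. Using $2f_uf_v \le f_u^2 + f_v^2$ on each edge of $H$, we find
\[ \frac{\lambda}{N_0} \Big( \sum_v f_v \Big)^2 \le f^{\mathsf T}(Q + \lambda\,\mathrm{Id})f \le \sum_{v \in \cF} (d_v+\lambda)f_v^2 = \lambda \sum_v f_v, \]
which is~\eqref{ineq:weights}.

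For each edge $uv$ we have
\[ \frac{\log_3 c(K_{d_u,d_v})}{d_ud_v} = \frac{f_u}{d_u} + \frac{f_v}{d_v} - \frac{s_\lambda(d_u,d_v)}{d_ud_v}. \]
An isolated vertex has $f_v = 1$ and contributes a factor of $3$ to $c(H)$. Summing over the edges, and applying Theorem~\ref{thm:sssz} and~\eqref{ineq:weights}, gives~\eqref{ineq:slack}.
\end{proof}

\begin{lemma} \label{lem:positive}
If $\lambda \ge 5$ and $1 \le a \le b \le 2\lambda-4$, then $s_\lambda(a,b) > 0$. Moreover, $s_6(1,1) > 0.08$, and $s_6(a,b) > 0.16$ for all other pairs with $1 \le a \le b \le 8$.
\end{lemma}

\begin{proof}
Direct evaluation gives the following values, rounded down.
\[ \begin{array}{c|cccccccc}
b & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
\min_{a \le b} s_5(a,b) & 0.03 & 0.11 & 0.23 & 0.33 & 0.24 & 0.05 & & \\
\min_{a \le b} s_6(a,b) & 0.08 & 0.20 & 0.34 & 0.50 & 0.63 & 0.59 & 0.42 & 0.18
\end{array} \]
The second row proves the statement about $s_6$. Since $s_\lambda(a,b)$ increases with $\lambda$, the first row settles the case $b \le 6$, and for $b \ge 7$ we may take $\lambda = (b+4)/2$. Write $\rho = \log_3 2$.

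If $a=b$, then $c(K_{b,b}) < 6 \cdot 2^b$, so
\[ s_\lambda(b,b) > \left( \frac23 - \rho \right) b + \frac{16b}{9b+12} - \log_3 6. \]
The right-hand side increases with $b$, and exceeds $0.1$ at $b=7$.

If $a<b$, then $\log_3 c(K_{a,b}) < \rho b + \log_3 4.5 < \rho b + 1.37$. By the AM--GM inequality,
\[ \frac{\lambda b}{\lambda+a} + \frac{\lambda(\lambda+a)}{\lambda+b} \ge 2\lambda\sqrt{\frac{b}{\lambda+b}}. \]
Hence $s_\lambda(a,b) > \Psi(\lambda,b) - 1.37$, where
\[ \Psi(\lambda,b) = \lambda\,\Phi(b/\lambda) \qquad \text{and} \qquad \Phi(y) = 2\sqrt{\frac{y}{1+y}} - \frac{1}{1+y} - \rho y. \]
The function $\Phi$ is concave. So $\Psi$ is concave and homogeneous of degree one, and hence superadditive. Since $\Psi(\frac{11}{2},7) > 1.39$ and $\Psi(\frac12,1) > 0.01$, we conclude that
\[ \Psi\left(\tfrac{b+4}{2},b\right) \ge \Psi\left(\tfrac{11}{2},7\right) + (b-7)\,\Psi\left(\tfrac12,1\right) > 1.39. \qedhere \]
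\end{proof}

The two lemmas have the following immediate consequence.

\begin{prop} \label{prop:smalldeg}
Suppose $\lambda \ge 5$. If a conflict graph $H$ has at least one edge, and has maximum degree at most $2\lambda-4$, then $c(H) < 3^{N_0}$.
\end{prop}

\subsection{The general case}

Two pairs $(n,k)$ need separate arguments, which we postpone to the next subsection.

\begin{lemma} \label{lem:sporadic}
If $(n,k)$ is $(8,3)$ or $(7,2)$, then every conflict graph $H$ with an edge has $c(H) < 3^{N_0}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We begin with the four excluded cases. When $n=2k+1$, the conflict graph of $\binom{[2k]}{k}$ is a perfect matching, so it has $6^{\binom{2k}{k}/2}$ colourings. For $k=2,3,4$ this beats the star, since $6^3 > 3^4$, $6^{10} > 3^{15}$ and $6^{35} > 3^{56}$.

When $(n,k) = (6,2)$, take all the pairs that meet $\{1,2\}$. Their conflict graph is the three-dimensional cube together with an isolated vertex. The cube has $114$ proper three-colourings, and $3 \cdot 114 > 3^5$.

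Now suppose that $(n,k)$ is not excluded. By Theorem~\ref{thm:ekr}, it is enough to show that $c(H) < 3^{N_0}$ whenever the conflict graph $H$ has an edge. By Lemma~\ref{lem:sporadic}, we may assume that $(n,k)$ is neither $(8,3)$ nor $(7,2)$. In all the remaining cases $\lambda \ge 5$.

First let $n < 3k$. The inequality $d \le 2\lambda-4$ is equivalent to $(3k-n)\lambda \ge 4k$, which holds in each of the possible ranges:
\begin{itemize}
\item if $n = 2k+1$, then $\lambda = k \ge 5$ and $3k-n = k-1 \ge 4$;
\item if $2k+2 \le n \le 3k-2$, then $k \ge 4$ and $(3k-n)\lambda \ge 2\binom{k+1}{2} \ge 4k$;
\item if $n = 3k-1$, then $k \ge 4$ and $\lambda = \binom{2k-2}{k-1} \ge 4k$.
\end{itemize}
Proposition~\ref{prop:smalldeg} therefore applies to $H$.

Now let $n \ge 3k$, and suppose that a vertex $v$ has degree greater than $\lambda$. Its neighbours are $k$-subsets of a set of size $n-k \ge 2k$, and there are more than $\binom{n-k-1}{k-1}$ of them. By Theorem~\ref{thm:ekr}, two of them are disjoint. These two receive different colours and so force the colour of $v$. Hence $c(H) \le c(H-v)$.

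Delete such vertices one at a time until we reach a graph $H'$ with maximum degree at most $\lambda \le 2\lambda-4$. Then $c(H) \le c(H')$. If $H'$ has an edge, Proposition~\ref{prop:smalldeg} finishes the proof. Otherwise its vertices form an intersecting family. This family is not a star, since the last deleted vertex has more than $\lambda$ neighbours in it. So it has fewer than $N_0$ members, and again $c(H') < 3^{N_0}$.
\end{proof}

\subsection{Two small cases}

It remains to prove Lemma~\ref{lem:sporadic}. For $(8,3)$ we again delete vertices of large degree, but now we must count the colourings in which their colours are not forced.

\begin{proof}[Proof of Lemma~\ref{lem:sporadic} for $(n,k) = (8,3)$]
Here $d=10$, $\lambda = 6$ and $N_0 = 21$. Delete vertices of degree at least $9$ one at a time, until the remaining graph $H'$ has maximum degree at most $8$. Let $C$ be the set of deleted vertices. By Proposition~\ref{prop:smalldeg} we may assume $C \ne \emptyset$.

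Each vertex of $C$ has at most one neighbour that was deleted before it, so $H[C]$ has average degree at most $2$. Applying~\eqref{ineq:weights} to $C$ and using convexity gives $\frac68\card{C} \le 21$, that is, $\card{C} \le 28$.

Call a colouring of $H$ \emph{special} if, for some $v \in C$, all the neighbours that $v$ had when it was deleted receive the same colour. By restoring the deleted vertices in reverse order, we see that a colouring which is not special is determined by its restriction to $H'$.

To count the special colourings, choose $v$ and the common colour, in at most $28 \cdot 3$ ways. That colour class contains nine prescribed triples in the five-element set $Y = [8] \setminus v$. Let $T$ be the tenth triple in $Y$. The only other triples meeting all nine are $T$ itself and the three triples that meet $Y$ in exactly $Y \setminus T$. These three are disjoint from $T$, so there are at most $2^3+1 = 9$ choices for the colour class.

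The rest of $H$ is properly two-coloured. It has at most $21$ components, since one vertex from each would form an intersecting family. Hence the number of special colourings is at most
\[ 28 \cdot 3 \cdot 9 \cdot 2^{21} < 0.152 \cdot 3^{21}. \]
As $3^{-0.16} < 0.84$, it now suffices to show that $c(H') \le 3^{21-0.16}$.

Suppose first that $H'$ has a component $K$ with at least three vertices. Let $P$ be the matrix indexed by the vertices of $K$ with entries $(d_ud_v)^{-1/2}$ on the edges and $0$ elsewhere, where degrees are taken in $H'$. Its eigenvalues lie in $[-1,1]$ and include $1$. There are no three pairwise disjoint triples in $[8]$, so $\operatorname{tr} P^3 = 0$. The cubes of the negative eigenvalues therefore sum to at most $-1$, and so their squares sum to at least $1$. Thus
\[ \sum_{uv \in E(K)} \frac{1}{d_ud_v} = \frac12 \operatorname{tr} P^2 \ge 1. \]
No edge of $K$ has both ends of degree one, so~\eqref{ineq:slack} and Lemma~\ref{lem:positive} give the required bound.

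Otherwise $H'$ consists of $i$ isolated vertices and $m$ disjoint edges.
\begin{itemize}
\item If $m \ge 2$, the bound follows from~\eqref{ineq:slack} and $s_6(1,1) > 0.08$.
\item If $m=1$, then~\eqref{ineq:weights} gives $i \le 19$, so $c(H') \le \frac23 \cdot 3^{21}$.
\item If $m=0$, the vertices of $H'$ do not form a star, since the last deleted vertex has at least nine neighbours among them. So $c(H') \le 3^{20}$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sporadic} for $(n,k) = (7,2)$]
We view $\cF$ as a graph on seven vertices containing two disjoint edges, and must show that $c(H) < 729$.

Suppose first that $\cF$ has three disjoint edges. They can be coloured in $6$ ways, and this forces the colour of every other edge that meets at most one of them. The twelve possible edges that meet two of them split into six pairs, each consisting of two disjoint edges with the same two colours available. Hence $c(H) \le 6 \cdot 2^6 = 384$.

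Otherwise the matching number of $\cF$ is two. By the Tutte--Berge formula (see~\cite{LP86}), $\cF$ is contained in one of the following four graphs. In the first three we apply Theorem~\ref{thm:count}, using the fact that an intersecting graph lies in a star or a triangle.

\emph{Two disjoint triangles.} Here $c(H) \le 2 \cdot 3^3$.

\emph{The complete graph $K_5$.} This has five stars and ten triangles, so $c(H) \le 5 \cdot 3^4 + 10 \cdot 3^3 = 675$.

\emph{A star and a triangle avoiding its centre.} The maximal intersecting subfamilies of this graph are the star, which has six edges, and seven families of size three. The family $\cF$ contains an edge of the triangle, which is disjoint from four edges of the star. So the star contributes at most $3^2(3 \cdot 2^4 - 3) = 405$ to $\sum_I W(I)$, and $c(H) \le 405 + 7 \cdot 27 = 594$.

\emph{Two stars, with centres $a$ and $b$.} Discard the edge $ab$, at the cost of a factor of at most $3$. Between one and five edges remain at each centre. There are at most $c(K_{5,5}) = 186$ colourings in which no colour appears at both centres.

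In any other colouring, some colour class equals $\{ax,bx\}$, where $x$ is one of the $r$ common neighbours of $a$ and $b$. There are $3r$ ways to choose $x$ and the colour, and the other edges are then two-coloured.
\begin{itemize}
\item If $r=1$, at most four edges remain, giving at most $3 \cdot 2^4 = 48$ colourings.
\item If $2 \le r \le 4$, let $y$ be another common neighbour. The colours of $ay$ and $by$ determine all the others, giving at most $3r \cdot 4 \le 48$ colourings.
\item If $r=5$, the remaining conflict graph is connected, giving $15 \cdot 2 = 30$ colourings.
\end{itemize}
Altogether $c(H) \le 3(186+48) = 702$.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

We have determined how many maximal families the theorem of Clemens, Das and Tran can tolerate when the gap is large, and exactly when the stars are optimal among $k$-uniform families for $t=1$. Some natural questions are left open.

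\paragraph{Small gaps}
We made no attempt to optimise $g_0$ in Theorem~\ref{thm:main}(i), and our proof gives a large value. The graph $K_{4,4}$ shows that $g_0 \ge 5$, and we know of no other obstruction. Can one take $g_0 = 5$?

\paragraph{The exceptional cases}
We have not determined the optimal families in the four cases excluded from Theorem~\ref{thm:sets}. Is $\binom{[2k]}{k}$ optimal when $n=2k+1$ and $k \in \{3,4\}$?

\paragraph{Larger intersections}
Theorem~\ref{thm:main} holds for every $t$ and in every universe, but Theorem~\ref{thm:sets} is restricted to $t=1$. The obstacle is the deletion step: for $t \ge 2$, the neighbourhood of a vertex in the conflict graph can contain a much larger $t$-intersecting family. It would be interesting to have a complete list of the triples $(n,k,t)$ for which the extremal families are not optimal.

\end{document}
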